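\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpL}{\mathrm{Sp}^{\mathrm{lax}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\esm}{\mathbin{\vartriangle}}
\newcommand{\pp}{\mathbin{\square}}

\title{Fibrewise smash products in combinatorial models\\ of parametrised spectra}
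\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\infty$-topos we construct a combinatorial model of its tangent $\infty$-category in which both smash products of parametrised spectra are Quillen bifunctors. The global category is a symmetric monoidal model category under the external smash product, and every fibre is a stable symmetric monoidal model category under the fibrewise smash product. All pullback functors are strong monoidal and right Quillen, and pullback along a fibration is also left Quillen. This adds the fibrewise smash product to the models of Braunack-Mayer, and extends their monoidal theory from spaces and smooth $\infty$-stacks to all $\infty$-topoi.

We then prove that the natural further strengthenings are false. In no model of parametrised spectra, whatever its underlying categories, are all base change adjunctions Quillen. In any model with the structure that we construct, the fibrewise units are not all cofibrant, the projection formula is not strict, and the global model structure is not left proper.
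\end{abstract}

{\small\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A parametrised spectrum is a family of spectra indexed by a base space. Such families are moved along a map $f\colon X\to Y$ by three functors $f_!\dashv f^*\dashv f_*$, and they can be multiplied in two ways. The external smash product $\vartriangle$ takes spectra over $X$ and $Y$ to a spectrum over $X\times Y$, and gives cross products in twisted cohomology. The fibrewise smash product $\wedge_X$ stays over $X$. It gives cup products, and is the product with respect to which one forms modules, duals and fibrewise mapping spectra. All of this exists $\infty$-categorically, with the base in any $\infty$-topos \cite{ABG}. We ask how much of it can be realised at once by Quillen functors between model categories.

The established models are built from retractive spaces. May and Sigurdsson \cite{MS} observed that on these categories the base change adjunctions cannot all be Quillen, and they derive the fibrewise smash product by methods outside model category theory. Braunack-Mayer \cite{BM} constructed combinatorial model categories $\Sp^\Sigma_X$ for all simplicial sets $X$. In these, $(f_!\dashv f^*)$ is always Quillen and $(f^*\dashv f_*)$ is Quillen when $f$ is a fibration. He assembled them into a global combinatorial model category which is symmetric monoidal under $\vartriangle$ and presents the tangent $\infty$-category of spaces, and he obtained a similar monoidal model over smooth $\infty$-stacks. The fibrewise smash product is not a Quillen bifunctor in these models, and its absence is singled out in \cite{BM} as one of their drawbacks.

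Our main result removes this drawback, over an arbitrary $\infty$-topos $\X$. For a suitable model category $\B$ presenting $\X$, we construct a model fibration
\[
\SpL_\B\longrightarrow \B
\]
presenting the tangent bundle $T\X\to\X$. Its total category is a combinatorial, simplicial, symmetric monoidal model category under $\vartriangle$ (Theorem \ref{thm:global}). \emph{Every} fibre $\SpL_X$ is a stable, left proper, combinatorial, symmetric monoidal model category under $\wedge_X$. The functors $f^*$ are strong symmetric monoidal, and the base change adjunctions have the same Quillen properties as in \cite{BM} (Theorem \ref{thm:local}). For $\B=\sSet$, the model of \cite{BM} maps to ours by a strong symmetric monoidal Quillen equivalence.

The construction replaces $X$ by the spaces $X[S]$ of simplices in $X$ with vertex set $S$, for all nonempty finite sets $S$. A point of $X[S\sqcup T]$ amounts, up to homotopy, to points of $X[S]$ and $X[T]$ and a path between them. The product of objects freely generated over $X[S]$ and $X[T]$ is freely generated over $X[S\sqcup T]$, so it is automatically a homotopy fibre product over $X$. Thus disjoint union of index sets governs $\wedge_X$, while their Cartesian product governs $\vartriangle$.

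One would like more: every $f^*$ left Quillen, cofibrant fibrewise units, a strict projection formula, and a left proper global model structure. The last of these holds in \cite{BM} but fails for our model. We show that each of the four is impossible in any model with the properties above (Theorem \ref{thm:nogo}). The first is impossible even without monoidal structure. This extends the counterexample in the prologue of \cite{MS}, which uses a point-set Beck--Chevalley isomorphism, to arbitrary underlying categories.

\paragraph*{Organisation.}
Section \ref{S:lax} develops the unstable theory. Section \ref{S:spectra} stabilises it and glues the fibres together. Section \ref{S:nogo} proves the obstructions; its arguments are independent of the first two sections.

\paragraph*{Remark.}
Hebestreit, Sagave and Schlichtkrull \cite{HSS} obtain monoidal model structures for the external and convolution smash products. Malkiewich \cite{Mal} derives the external product and pullbacks by means of classes of cofibrant and fibrant objects that do not come from a model structure. Sati and Schreiber \cite{SS} work with linear local systems on simplicial groupoids, where tensor products can be formed pointwise, but their global model structure is monoidal only after restriction to $1$-types. A single fibre has a monoidal model by the general theorem of Nikolaus and Sagave \cite{NS}. We know of no earlier family that is both fibrewise and globally monoidal.

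Using an auxiliary index category to make room for a product is an idea familiar from $\mathcal I$-spaces \cite{SaSc,HSS}. Our global construction follows \cite{BM} in combining Hovey's stabilisation \cite{Ho01} with the Grothendieck construction of Harpaz and Prasma \cite{HP}. The obstructions are in the spirit of Lewis's theorem \cite{Lew}.

\paragraph*{Notation and conventions.}
\begin{itemize}
\item $M^\infty$ is the $\infty$-category underlying a model category $M$. Monoidal model categories satisfy the pushout-product and unit axioms of \cite[Section 4.2]{Ho99}; the unit need not be cofibrant. Pushout-products are written $i\pp j$.

\item We fix an $\infty$-topos $\X$. We choose a small simplicial category $K$ and a left Bousfield localisation $\B$ of the injective model structure on $\Fun_\Delta(K^{\mathrm{op}},\sSet)$ that presents $\X$ as a left exact localisation of presheaves \cite[6.1.0.4, 4.2.4.4, A.3.7]{HTT}. For spaces we take $\B=\sSet$. Thus $\B$ is left proper, combinatorial and simplicial, and its cofibrations are the monomorphisms. Its weak equivalences are closed under coproducts, filtered colimits and realisations (diagonals) of simplicial objects.

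\item As a category, $\B$ consists of presheaves of sets on a category whose objects are pairs $(k,n)$, with $k\in K$ and $n\geq0$. We call these pairs \emph{stages}, and argue with elements at a stage. If a map of simplicial objects of $\B$ is a weak equivalence of simplicial sets at each stage, its realisation is a weak equivalence.

\item A \emph{Kan fibration} in $\B$ is an objectwise Kan fibration; every fibration is one. A square is \emph{homotopy Cartesian} if it becomes Cartesian in $\X$. By left exactness, pullback squares along Kan fibrations and along product projections are homotopy Cartesian. Hence weak equivalences are stable under pullback along such maps, and a weak equivalence between Kan fibrations over $Z$ remains one after pullback along any map to $Z$. In particular $\B$ is right proper, and is a monoidal model category under $\times$.
\end{itemize}

\section{Lax local systems}\label{S:lax}

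We begin with a model for the slices $\X_{/X}$ in which the categorical product is homotopically correct on all objects.

\subsection{Local theory}

\begin{construction}\label{con:XS}
Kan's functor $\mathrm{Ex}^\infty$ preserves finite products and receives a map from the identity. It is therefore a simplicial functor, and acts objectwise on $\B$; call this action $R$. Let $\F$ be a skeleton of the category of nonempty finite sets. For $S\in\F$, let $D_S$ be the nerve of the poset of nonempty subsets of $S$. This is a finite contractible simplicial set, functorial in $S$ by taking images. For $X\in\B$ put
\[
X[S]:=(RX)^{D_S},
\]
which is contravariant in $S$. The standard properties of $\mathrm{Ex}^\infty$ give the following.
\begin{enumerate}[label=(\alph*)]
\item The map $X\to RX=X[1]$ and all maps $X[T]\to X[S]$ induced by morphisms of $\F$ are weak equivalences.
\item For $D\subset D_T$, the restriction $X[T]\to (RX)^D$ is a Kan fibration. In particular so are $X[S\sqcup T]\to X[S]\times X[T]$ and $X[S\sqcup T]\to X[S]$.
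\item The functor $X\mapsto X[S]$ preserves finite limits and filtered colimits. It sends Kan fibrations and product projections to Kan fibrations.
\item The projections from $S\times T$ induce natural maps $\mu\colon X[S]\times Y[T]\to(X\times Y)[S\times T]$, which are associative, unital and symmetric.
\end{enumerate}
\end{construction}

For $\alpha\colon S\to T$ and an object $B$ over $X[S]$, write $\alpha^*B=X[T]\times_{X[S]}B$.

\begin{definition}
A \emph{lax local system} $A$ on $X$ consists of objects $A_S\in\B_{/X[S]}$ for $S\in\F$, together with structure maps $\alpha^*A_S\to A_T$ over $X[T]$ for all $\alpha\colon S\to T$, compatible with identities and composition. These form a category $\Lax_X$.
\end{definition}

At each stage there is a category $C_X$ whose objects are the pairs $(S,x)$ with $x\in X[S]$. Its morphisms $(S,x)\to(T,y)$ are the maps $\alpha\colon S\to T$ with $\alpha^*y=x$. The $C_X$ form a category internal to $\B$, and $\Lax_X$ is its category of covariant diagrams. Hence $\Lax_X$ is a presheaf topos. Limits, colimits and simplicial tensors are computed levelwise, and the terminal object $\top$ has $\top_S=X[S]$. Evaluation at $S$ has a left adjoint $F_S$, given by
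\begin{equation}\label{eq:free}
(F_SB)_T=\coprod_{\alpha\colon S\to T}\alpha^*B .
\end{equation}
We call the objects $F_SB$ \emph{free}.

Let $LA\in\B$ be the realisation of the bar construction
\[
[n]\longmapsto\coprod_{S_0\to\dots\to S_n}X[S_n]\times_{X[S_0]}A_{S_0}.
\]
At each stage, this simplicial object is the nerve of the category of elements of the functor $A\colon C_X\to\mathrm{Set}$. The $0$-simplices give maps $A_S\to LA$. Put $N_X=L\top$.

\begin{lemma}\label{lem:L}
\begin{enumerate}[label=\emph{(\roman*)}]
\item $L$ preserves colimits, monomorphisms and simplicial tensors. It sends levelwise acyclic fibrations to weak equivalences.
\item The map $B\to(F_SB)_S\to LF_SB$ is a weak equivalence. More generally, $\alpha^*B\to(F_SB)_T\to LF_SB$ is a weak equivalence whenever the projection $\alpha^*B\to B$ is.
\item Suppose that every $A_S\to X[S]$ is a Kan fibration and every structure map of $A$ is a weak equivalence. Then every $A_S\to LA$ is a weak equivalence. In particular $X[S]\to N_X$ is a weak equivalence.
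\end{enumerate}
\end{lemma}
\begin{proof}
(i) Pullback in $\B$ preserves colimits, monomorphisms, tensors and acyclic fibrations.

(ii) At each stage, $F_SB$ is a coproduct of corepresentable functors indexed by the elements of $B$. The category of elements of each has an initial object, which proves the first claim. The $1$-simplices indexed by $\alpha$ give a homotopy from the second map to $\alpha^*B\to B\to LF_SB$.

(iii) The object $LA$ is the homotopy colimit of the terms $X[S_n]\times_{X[S_0]}A_{S_0}$ over the opposite of the category of simplices of the nerve of $\F$. This index category is weakly contractible, as $\F$ has a terminal object. The first face map is a pullback of a weak equivalence between Kan fibrations. The last is a pullback of a weak equivalence along a Kan fibration. The other faces and the degeneracies are isomorphisms on each term. So all maps in the diagram are weak equivalences, and each term is equivalent to the homotopy colimit.
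\end{proof}

Fix a set of generating monomorphisms $i\colon B\to B'$ for $\B$. Let $I_X$ be the set of maps $F_S(i)$, for all such $i$, all $S$ and all maps $B'\to X[S]$. Define $\Phi_X\colon\B_{/X}\to\Lax_X$ to be composition with $X\to X[1]$ followed by $F_1$.

\begin{theorem}\label{thm:unstable}
$\Lax_X$ has a left proper combinatorial simplicial model structure, with generating cofibrations $I_X$ and weak equivalences created by $L$. The functor $\Phi_X$ is a left Quillen equivalence.
\end{theorem}
\begin{proof}
We use Smith's theorem in the following form \cite[Section A.2.6]{HTT}. A class $W$ of maps in a locally presentable category is \emph{perfect} if it contains the isomorphisms, satisfies $2$-out-of-$3$, and is closed under and generated from a set by filtered colimits. Suppose that such a class contains all maps with the right lifting property against a set $I$, and is stable under cobase change along pushouts of maps in $I$. Then $I$ and $W$ define a left proper combinatorial model structure.

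The weak equivalences of $\B$ are perfect, and hence so is their preimage under the colimit-preserving functor $L$. The maps with the right lifting property against $I_X$ are the levelwise acyclic fibrations. The maps in $I_X$, and therefore all cofibrations, are monomorphisms. Both conditions thus follow from Lemma \ref{lem:L}(i) and left properness of $\B$. For a monomorphism $k$ of simplicial sets we have $k\pp F_S(i)=F_S(k\pp i)$ and $L(k\pp j)=k\pp Lj$, so the model structure is simplicial.

By Lemma \ref{lem:L}(ii), each $F_S$ is left Quillen. Let $A$ be fibrant, so that each $A_S\to X[S]$ is a fibration. Take $\alpha\colon S\to T$ and a fibration $B\to X[S]$. Then $\alpha^*B\to B$ is a weak equivalence, so Lemma \ref{lem:L}(ii) shows that $F_T(\alpha^*B)\to F_SB$ is a weak equivalence of cofibrant objects. Mapping into $A$, we find that the composite
\[
\Map_{X[S]}(B,A_S)\longrightarrow\Map_{X[T]}(\alpha^*B,\alpha^*A_S)\longrightarrow\Map_{X[T]}(\alpha^*B,A_T)
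\]
is a weak equivalence. Since $\B$ is right proper, $\alpha^*$ is a right Quillen equivalence. So the first map is a weak equivalence, and the objects $\alpha^*B$ exhaust the homotopy types over $X[T]$. Hence $\alpha^*A_S\to A_T$ is a weak equivalence.

By Lemma \ref{lem:L}(iii), $A_1\to LA$ is a weak equivalence. Together with Lemma \ref{lem:L}(ii), this shows that a map $F_1B\to A$ is a weak equivalence exactly when its adjunct $B\to A_1$ is. Thus $F_1$ is a Quillen equivalence. So is composition with $X\to X[1]$, by right properness.
\end{proof}

The next lemma reduces most questions to free objects.

\begin{lemma}\label{lem:cell}
Let $G,H\colon\Lax_X\to\B$ preserve colimits and send cofibrations to monomorphisms. Let $\theta\colon G\to H$ be a natural transformation that is a weak equivalence on free objects.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $j$ is a cofibration and $Gj$ is a weak equivalence, then $Hj$ is a weak equivalence.
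\item If $G$ and $H$ send acyclic fibrations to weak equivalences, then $\theta$ is a weak equivalence on all objects.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the cofibrations at which the naturality square of $\theta$ is a homotopy pushout. This class contains $I_X$. It is closed under cobase change, transfinite composition and retracts, because pushouts along monomorphisms and filtered colimits in $\B$ are homotopy colimits. So it contains all cofibrations. This proves (i), and shows that $\theta$ is a weak equivalence on cofibrant objects. Cofibrant replacement now gives (ii).
\end{proof}

\subsection{Base change and products}

For $f\colon X\to Y$, define $f^*\colon\Lax_Y\to\Lax_X$ by $(f^*A)_S=X[S]\times_{Y[S]}A_S$. This preserves limits and colimits, so it has adjoints $f_!\dashv f^*\dashv f_*$. At each stage, $f_!$ is left Kan extension along $C_X\to C_Y$.

The maps $\mu$ define functors $C_X\times C_Y\to C_{X\times Y}$. The \emph{external product} $A\esm A'\in\Lax_{X\times Y}$ is the left Kan extension along these of the product of the functors $A$ and $A'$. Equivalently, a map $A\esm A'\to E$ is a family of maps $A_S\times A'_T\to E_{S\times T}$ over $\mu$ that commute with the structure maps. The external product preserves colimits and simplicial tensors in each variable. As usual for Day convolution, the coherence of $\mu$ makes $X\mapsto\Lax_X$ a lax symmetric monoidal pseudofunctor, with unit $F_1(*)\in\Lax_*$. In particular $(f\times g)_!(A\esm A')\cong f_!A\esm g_!A'$.

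On free objects we have natural isomorphisms
\begin{equation}\label{eq:formulas}
\begin{aligned}
f_!F_SB&\cong F_SB, &\qquad F_SB\esm F_TC&\cong F_{S\times T}(B\times C),\\
f^*F_SB&\cong F_S\big(X[S]\times_{Y[S]}B\big), & F_SB\times F_TC&\cong F_{S\sqcup T}(B\star C),
\end{aligned}
\end{equation}
where $B\star C=X[S\sqcup T]\times_{X[S]\times X[T]}(B\times C)$. The first row follows from the universal properties. The second follows from \eqref{eq:free}, since a map out of $S\sqcup T$ is a pair of maps out of $S$ and $T$.

By the first row, the functors $\Phi_X$ commute with $f_!$ and carry the product $\B_{/X}\times\B_{/Y}\to\B_{/X\times Y}$ to $\vartriangle$. They form a symmetric monoidal pseudonatural transformation. By all four formulas, $f_!$ and $f^*$ preserve cofibrations, and pushout-products of cofibrations under $\vartriangle$ and under $\times$ are cofibrations.

\begin{lemma}\label{lem:push}
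The functor $f_!$ is left Quillen, and is a Quillen equivalence if $f$ is a weak equivalence. The external product is a Quillen bifunctor.
\end{lemma}
\begin{proof}
The unit $A\to f^*f_!A$ induces a map $LA\to Lf_!A$. It is a weak equivalence on free objects by \eqref{eq:formulas} and Lemma \ref{lem:L}(ii). By Lemma \ref{lem:cell}(i), $f_!$ preserves acyclic cofibrations. The claim about weak equivalences follows from the corresponding fact for slices of $\B$, using $\Phi$.

Similarly, the natural map
\[
B\times LA'\longrightarrow LF_SB\times LA'\longrightarrow L(F_SB\esm A')
\]
is a weak equivalence when $A'$ is free. So $F_SB\esm(-)$ preserves acyclic cofibrations. By $2$-out-of-$3$, $i\pp j$ is acyclic whenever $i\in I_X$ and $j$ is an acyclic cofibration. The other variable is symmetric.
\end{proof}

\begin{lemma}\label{lem:product}
The product on $\Lax_X$ preserves weak equivalences in each variable, and makes $\Lax_X$ a symmetric monoidal model category. If $f\colon X\to Y$ is a Kan fibration or a product projection, then $f^*$ preserves weak equivalences and is left Quillen.
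\end{lemma}
\begin{proof}
It suffices to show that the squares
\[
\begin{tikzcd}
L(A\times A')\ar[r]\ar[d]&LA'\ar[d]\\ LA\ar[r]&N_X
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
Lf^*A\ar[r]\ar[d]&LA\ar[d]\\ N_X\ar[r]&N_Y
\end{tikzcd}
\]
are always homotopy Cartesian. Indeed, $\times$ and $f^*$ then preserve weak equivalences. This gives the unit axiom, and the pushout-product axiom follows by $2$-out-of-$3$ as in Lemma \ref{lem:push}.

Consider the first square with $A=F_SB$ and $A'=F_TC$. Put $V=S\sqcup T$, and let $B_V$ and $C_V$ be the pullbacks of $B$ and $C$ to $X[V]$. We have a diagram of pullbacks
\[
\begin{tikzcd}
B\star C\ar[r]\ar[d]&C_V\ar[r]\ar[d]&C\ar[d]\\
B_V\ar[r]&X[V]\ar[r]&X[T].
\end{tikzcd}
\]
The right square is homotopy Cartesian by Construction \ref{con:XS}(b). So is the outer rectangle, because $B_V\to X[T]$ is the composite of a Kan fibration $B_V\to B\times X[T]$ and a projection. Hence the left square is homotopy Cartesian. It maps to the square under consideration through level $V$. The projections $B_V\to B$ and $C_V\to C$ are weak equivalences by Construction \ref{con:XS}(a) and (b). So all four comparison maps are weak equivalences, by Lemma \ref{lem:L}(ii) and (iii).

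Now fix any $A$, and factor $LA\to N_X$ as a weak equivalence followed by a fibration $P\to N_X$. The square is homotopy Cartesian exactly when $L(A\times A')\to P\times_{N_X}LA'$ is a weak equivalence. As functors of $A'$, both sides preserve colimits and monomorphisms and send acyclic fibrations to weak equivalences. By Lemma \ref{lem:cell}(ii), the square is homotopy Cartesian for all $A'$ once it is so for free $A'$. Applying this first for free $A$, and then with the variables exchanged, settles the first square.

For $A=F_SB$, the second square receives a termwise weak equivalence from the pullback square of $B$ along the Kan fibration $X[S]\to Y[S]$. So it is homotopy Cartesian. The general case follows from Lemma \ref{lem:cell}(ii) as before, after replacing $N_X\to N_Y$ by a fibration.
\end{proof}

Pushforward does not preserve all weak equivalences in general. To glue the fibres together we need it to do so along acyclic cofibrations.

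\begin{lemma}\label{lem:acyclic}
If $f\colon X\to Y$ is an acyclic cofibration, then $LA\to Lf_!A$ is a weak equivalence for every $A\in\Lax_X$. In particular $f_!$ preserves weak equivalences.
\end{lemma}
\begin{proof}
Comparing the terms of the two bar constructions, it suffices to show for each $\alpha\colon S\to T$ that
\begin{equation}\label{eq:terms}
X[T]\times_{X[S]}A_S\longrightarrow Y[T]\times_{Y[S]}(f_!A)_S
\end{equation}
is a weak equivalence. We regard each $X[V]$ as a subobject of $Y[V]$.

Let $\Sigma$ range over the finite poset of simplicial complexes on $T$, that is, possibly empty families of nonempty subsets of $T$ closed under passage to nonempty subsets. Let $D_\Sigma\subset D_T$ be the nerve of $\Sigma$. Put $X[\Sigma]=(RX)^{D_\Sigma}$, and likewise for $Y$. Define
\[
Y_\Sigma=Y[T]\times_{Y[\Sigma]}X[\Sigma]\subset Y[T],
\qquad
A_\Sigma=\operatorname*{colim}_{\substack{\beta\colon V\to S\\ \mathrm{im}(\alpha\beta)\in\Sigma}}X[\Sigma]\times_{X[V]}A_V .
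\]
The colimit is over a full subcategory of $\F_{/S}$, and is an object over $X[\Sigma]$.

For an element $y$ of $Y[T]$, let $\Sigma_y$ be the complex of subsets $W\subset T$ with $y|_W\in X[W]$. Then $y\in Y_\Sigma$ exactly when $\Sigma\subset\Sigma_y$. Also, $(\alpha\beta)^*y\in X[V]$ exactly when $\mathrm{im}(\alpha\beta)\in\Sigma_y$. By the formula for left Kan extensions, the fibre over $y$ of the target of \eqref{eq:terms} is therefore the fibre of $A_{\Sigma_y}$ over the restriction of $y$.

Consider the simplicial object
\[
Z_m(Y)=\coprod_{\Sigma_0\subset\dots\subset\Sigma_m}Y_{\Sigma_m}\times_{X[\Sigma_0]}A_{\Sigma_0},
\]
augmented to the target of \eqref{eq:terms}. Over $y$, it is the bar construction of a set-valued functor on the poset of subcomplexes of $\Sigma_y$. This poset has a largest element. So the augmentation is a weak equivalence at each stage, and hence after realisation. The same argument with $f=\mathrm{id}_X$ resolves the source of \eqref{eq:terms} by $Z_\bullet(X)$.

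On each summand, $Z_m(X)\to Z_m(Y)$ is the pullback of $X[T]\to Y_{\Sigma_m}$ along $A_{\Sigma_0}\to X[\Sigma_0]$. Both $X[T]$ and $Y_{\Sigma_m}$ map to $X[\Sigma_m]$, and hence to $X[\Sigma_0]$, by Kan fibrations. It remains to see that $X[T]\to Y_{\Sigma_m}$ is a weak equivalence. Since $D_{\Sigma_m}$ is finite, left exactness shows that $X[\Sigma_m]\to Y[\Sigma_m]$ is a weak equivalence. So is its pullback $Y_{\Sigma_m}\to Y[T]$ along a Kan fibration, and so is $X[T]\to Y[T]$. We conclude by $2$-out-of-$3$.
\end{proof}

\section{Parametrised spectra}\label{S:spectra}

\subsection{Local theory}

Let $U$ be a left proper combinatorial simplicial model category whose generating cofibrations have cofibrant domains, such as $\B_{/X}$ or $\Lax_X$. Write $\Sp^\Sigma(U)$ for the category of symmetric $S^1$-spectra in pointed objects of $U$. Let $\Sigma_+^{\infty-n}\colon U\to\Sp^\Sigma(U)$ be left adjoint to evaluation at level $n$.

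These functors generate the level model structure. The stable model structure is its left Bousfield localisation at the maps $\lambda_n\wedge C_+$. Here $\lambda_n\colon\Sigma^{\infty-n-1}S^1\to\Sigma^{\infty-n}S^0$ is the usual stable equivalence of symmetric spectra, and $C$ is a domain or codomain of a generating cofibration. We use two standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item $\Sp^\Sigma(U)$ is a stable, left proper, combinatorial $\Sp^\Sigma$-model category \cite[Section 8]{Ho01}.
\item $\Sigma_+^\infty$ presents the stabilisation $U^\infty\to\Sp(U^\infty)$, the universal left adjoint from $U^\infty$ to a stable presentable $\infty$-category. See \cite[Section 10]{Ho01} and \cite[Section 2.3]{Rob}, together with \cite[Lemma 3.3.1]{HNP} for the passage to pointed objects.
\end{enumerate}

A functor $G$ preserving colimits and simplicial tensors \emph{prolongs} to symmetric spectra by applying $A\mapsto GA\sqcup_{G\top}\top$ levelwise. Bifunctors prolong too, with
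\begin{equation}\label{eq:prolong}
\Sigma_+^{\infty-m}A\otimes\Sigma_+^{\infty-n}A'\cong\Sigma_+^{\infty-m-n}(A\otimes A').
\end{equation}
A prolongation is characterised by preserving colimits and $\Sp^\Sigma$-tensors and commuting with $\Sigma^\infty_+$. Consequently composites, natural transformations and coherence data all prolong.

\begin{lemma}\label{lem:prolong}
Simplicial left Quillen functors, Quillen bifunctors and left Quillen equivalences prolong to functors of the same kind for the stable model structures.
\end{lemma}
\begin{proof}
We follow \cite[Theorem 8.11]{Ho01}, and treat bifunctors; functors are simpler. By \eqref{eq:prolong}, the prolongation is a Quillen bifunctor for the level structures. Let $C$ be a domain or codomain of a generating cofibration. The functor $\Sigma_+^{\infty-m}C\otimes(-)$ sends $\lambda_n\wedge C'_+$ to $(\Sigma^{\infty-m}S^0\wedge\lambda_n)\wedge(C\otimes C')_+$, which is a stable equivalence by (S1). It is therefore left Quillen for the stable structures. By $2$-out-of-$3$, the pushout-product of a generating cofibration with a stable acyclic cofibration is acyclic. The other variable is symmetric. The claim about equivalences follows from (S2).
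\end{proof}

\begin{definition}
Put $\SpL_X=\Sp^\Sigma(\Lax_X)$. The \emph{fibrewise smash product} $\wedge_X$ is the prolongation of the categorical product of $\Lax_X$; its unit is $\one_X=\Sigma_+^\infty\top$. We keep the notation $f_!$, $f^*$, $\vartriangle$ and $\Phi_X$ for the prolongations of these functors.
\end{definition}

\begin{theorem}\label{thm:local}
For every $X\in\B$, the category $\SpL_X$ is a stable, left proper, combinatorial $\Sp^\Sigma$-model category. It is a symmetric monoidal model category under $\wedge_X$, and presents $\Sp(\X_{/X})$ with its fibrewise smash product. Every map $f\colon X\to Y$ induces adjunctions $f_!\dashv f^*\dashv f_*$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $(f_!\dashv f^*)$ is a Quillen adjunction, and is a Quillen equivalence if $f$ is a weak equivalence.
\item $f^*$ is strong symmetric monoidal, pseudofunctorially in $f$. Its right derived functor is the usual pullback functor, with its usual symmetric monoidal structure.
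\item If $f$ is a Kan fibration or a product projection, then $(f^*\dashv f_*)$ is a Quillen adjunction. It is a Quillen equivalence if $f$ is also a weak equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
The unstable functor $f^*$ preserves finite products and colimits. So its prolongation is strong symmetric monoidal and has a right adjoint. It is computed levelwise, and is right adjoint to the prolongation of $f_!$. The Quillen properties in (i) and (iii), and the pushout-product axiom for $\wedge_X$, follow from Lemmas \ref{lem:push}, \ref{lem:product} and \ref{lem:prolong}. In the situation of (iii), $f^*$ is both left and right Quillen, so its two derived functors agree. This gives the last claim of (iii).

For the unit axiom, let $Q\to\top$ be a cofibrant replacement in $\Lax_X$. Level $n$ of $\Sigma^\infty_+A$ is $(S^n\times A)\sqcup_A\top$. By Lemma \ref{lem:L}(i), $\Sigma_+^\infty$ therefore takes all weak equivalences to level equivalences. So $\Sigma^\infty_+Q\to\one_X$ is a cofibrant replacement. The induced map $\Sigma_+^\infty Q\wedge_XE\to E$ is a natural transformation of left Quillen functors. For $E=\Sigma_+^{\infty-n}C$ with $C$ cofibrant it is a weak equivalence, because $Q\times C\to C$ is. By induction on cells it is a weak equivalence for all cofibrant $E$.

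It remains to identify the derived structure. Theorem \ref{thm:unstable} and (S2) give equivalences $(\SpL_X)^\infty\simeq\Sp(\X_{/X})$, natural with respect to $f_!$. In $\Lax_X$ and in $\SpL_X$, take the full subcategory spanned by the cofibrant objects and the unit. It has the same localisation as the ambient category. It is closed under the monoidal product, which preserves its weak equivalences by the unit axiom. So the localisations are symmetric monoidal $\infty$-categories \cite[4.1.7.4]{HA}, and $\Sigma^\infty_+$ induces a symmetric monoidal functor between them. The first is $\X_{/X}$ with its Cartesian structure, by Lemma \ref{lem:product}. The fibrewise smash product is the unique colimit-preserving symmetric monoidal structure on $\Sp(\X_{/X})$ for which $\Sigma_+^\infty$ is symmetric monoidal \cite[Section 4.8.2]{HA}. This identifies the second.

Finally, the lax monoidal structure on the derived $f^*$ is the mate of an oplax structure on the derived $f_!$. By (S2), the latter is determined by its restriction along $\Sigma_+^\infty$. There it is the canonical oplax structure of a functor between Cartesian monoidal $\infty$-categories, so it is the usual one.
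\end{proof}

\subsection{Global theory}

We form the Grothendieck constructions
\[
\SpL_\B=\int_{X\in\B}\SpL_X
\qquad\text{and}\qquad
\Sp^\Sigma_\B=\int_{X\in\B}\Sp^\Sigma(\B_{/X}).
\]
A morphism $(f,\varphi)\colon(X,A)\to(Y,A')$ consists of $f\colon X\to Y$ and $\varphi\colon f_!A\to A'$. Both pseudofunctors are lax symmetric monoidal, so both categories are symmetric monoidal under
\[
(X,A)\esm(Y,A')=(X\times Y,A\esm A').
\]
The unit of $\SpL_\B$ is $(*,\mathbb I)$, where $\mathbb I=\Sigma_+^\infty F_1(*)$. For $\B=\sSet$, the category $\Sp^\Sigma_\B$ is the global model of \cite{BM} with its external smash product.

We need a criterion for cofibrant generation. Its first step is Dugger's argument for filtered colimits \cite[Section 7]{Dug}.

\begin{lemma}\label{lem:comb}
Let $M$ be a model category whose underlying category is locally presentable and whose cofibrations are generated by a set. If $M^\infty$ is presentable, then $M$ is combinatorial.
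\end{lemma}
\begin{proof}
Choose a regular cardinal $\kappa$ such that the generating cofibrations have $\kappa$-presentable domains and codomains. Then acyclic fibrations are closed under $\kappa$-filtered colimits. A diagram $D$ on a well-founded $\kappa$-directed poset receives an objectwise acyclic fibration from a Reedy cofibrant diagram $D'$. The colimit of $D'$ is a homotopy colimit, and $\operatorname{colim}D'\to\operatorname{colim}D$ is an acyclic fibration. Every $\kappa$-filtered $\infty$-category receives a cofinal map from such a poset, so $M\to M^\infty$ preserves $\kappa$-filtered colimits.

The category of weak equivalences is the pullback of $M^{[1]}\to\Fun(\Delta^1,M^\infty)\leftarrow M^\infty$. Accessible $\infty$-categories and accessible functors are closed under pullback \cite[5.4.6.6]{HTT}. So the weak equivalences form an accessible, accessibly embedded subcategory of $M^{[1]}$. Together with the hypothesis on cofibrations, this implies that $M$ is combinatorial \cite[A.2.6.9]{HTT}.
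\end{proof}

\begin{theorem}\label{thm:global}
The category $\SpL_\B$ has a combinatorial simplicial model structure in which a morphism $(f,\varphi)\colon(X,A)\to(Y,A')$ is
\begin{itemize}
\item a cofibration if $f$ and $\varphi$ are cofibrations;
\item a fibration if $f$ and the adjunct $A\to f^*A'$ are fibrations;
\item a weak equivalence if $f$ and $f_!A^{\mathrm{cof}}\to A'$ are weak equivalences.
\end{itemize}
It is a symmetric monoidal model category under $\vartriangle$. The unit is cofibrant, and there is a weak equivalence $\mathbb I\to\one_*$. The projection to $\B$ is strong monoidal, is both left and right Quillen, and presents $T\X\to\X$. The functors $\Phi_X$ assemble into a strong symmetric monoidal left Quillen equivalence $\Sp^\Sigma_\B\to\SpL_\B$ over $\B$.
\end{theorem}
\begin{proof}
\emph{Existence.} By \cite[Theorem 3.0.12]{HP}, the model structure exists, and the projection is left and right Quillen, provided three conditions hold. Weak equivalences of $\B$ must induce Quillen equivalences; $f^*$ must preserve weak equivalences when $f$ is an acyclic fibration; and $f_!$ must do so when $f$ is an acyclic cofibration.

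The first condition is Theorem \ref{thm:local}(i). The second holds because $f^*$ is then both left and right Quillen. For the third, the stable $f_!$ is given levelwise by $A\mapsto f_!A\sqcup_{f_!\top}\top$, a pushout along a split monomorphism. By Lemmas \ref{lem:acyclic} and \ref{lem:L}(i) it preserves level equivalences. It also preserves acyclic cofibrations. A stable equivalence factors as an acyclic cofibration followed by a level equivalence, so the third condition holds.

By \cite[Proposition 3.1.2]{HP}, the underlying $\infty$-category is the unstraightening of $X\mapsto\Sp(\X_{/X})$. This is $T\X$, which is presentable \cite[Section 7.3.1]{HA}.

\emph{Combinatoriality.} An object of $\SpL_\B$ consists of $X$, objects $A_{n,S}$ of $\B$, and a set of maps subject to equations. These maps are the projections to $X[S]$, the base sections, the structure maps, the symmetric group actions, and the spectrum maps $\Delta^1\times A_{n,S}\to A_{n+1,S}$. Their sources and targets depend accessibly on the preceding data, by Construction \ref{con:XS}(c). Morphisms are the families of maps in $\B$ that commute with all of them. So $\SpL_\B$ is built from a power of $\B$ by inserters and equifiers of accessible functors, and is accessible \cite[2.72, 2.76]{AR}. Being cocomplete, it is locally presentable.

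Write $0_X=(X,0)$. The map $(X,A)\to(Y,f_!A)$ is a pushout of $0_f\colon0_X\to0_Y$. Hence:
\begin{itemize}
\item[$(*)$] every (acyclic) cofibration is a pushout of some $0_f$, with $f$ an (acyclic) cofibration of $\B$, followed by an (acyclic) cofibration in a fibre.
\end{itemize}
Choose $\kappa$ such that the generating monomorphisms $B\to B'$ of $\B$ have $\kappa$-presentable codomains. Every $X$ is a $\kappa$-filtered colimit of $\kappa$-presentable objects $Z$, and every map $B'\to X[S]$ factors through some $Z[S]$. So each generating cofibration of $\SpL_X$ is the pushforward of one in some $\SpL_Z$, and is a pushout of the latter in $\SpL_\B$. There is only a set of such $Z$ up to isomorphism. By $(*)$ the cofibrations are generated by a set, and Lemma \ref{lem:comb} applies.

\emph{Monoidal structure.} Colimits in $\SpL_\B$ are formed by taking the colimit of the bases, pushing forward to it, and taking the colimit in that fibre. So $\vartriangle$ preserves colimits in each variable, and the monoidal structure is closed.

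By $(*)$, it suffices to check the pushout-product axiom on maps $0_f$ and maps in a fibre. If $g$ covers the map $h$ of $\B$, then $0_f\pp g=0_{f\pp h}$, so this case follows from the axiom for $\B$. For two maps in fibres it follows from Lemmas \ref{lem:push} and \ref{lem:prolong}.

The unit is cofibrant. The map $F_1(*)\to\top$ in $\Lax_*$ is a weak equivalence by Lemma \ref{lem:L}, and it induces the weak equivalence $\mathbb I\to\one_*$. The strong monoidal left Quillen functor sending a simplicial set $W$ to $(W,\Sigma^\infty_+\Phi_W(\mathrm{id}_W))$ provides the simplicial structure.

\emph{Comparison.} All of the above applies equally to the slices $\B_{/X}$, for which the unstable $f_!$ preserves every weak equivalence. So $\Sp^\Sigma_\B$ is a symmetric monoidal model category as well. The $\Phi_X$ form a symmetric monoidal pseudonatural transformation consisting of left Quillen equivalences. By \cite[Theorem 4.1.3]{HP} they induce a Quillen equivalence of the total categories.
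\end{proof}

\begin{remark}
Take $\B$ to be the \v{C}ech-local injective model structure on simplicial presheaves on Cartesian spaces. Then Theorems \ref{thm:local} and \ref{thm:global} give a model for the smooth parametrised spectra of \cite[Section 3.1]{BM} in which the fibrewise smash product over every smooth $\infty$-stack is a Quillen bifunctor. Our construction uses left exactness. Unlike the non-monoidal presentation theorem of \cite[Section 3]{BM}, it is not asserted for arbitrary presentable $\infty$-categories.
\end{remark}

\section{Obstructions to further strictification}\label{S:nogo}

We now work over spaces, and allow arbitrary model categories as fibres.

\begin{definition}
A \emph{presentation of parametrised spectra} is a pseudofunctor $X\mapsto M_X$ from $\sSet$ to model categories and left Quillen functors $f_!$, together with a natural equivalence $M_X^\infty\simeq\Fun(X,\Sp)$. It is \emph{fibrewise monoidal} if the following hold.
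\begin{itemize}
\item Each $M_X$ is a symmetric monoidal model category $(M_X,\wedge,\one_X)$, and its equivalence with $\Fun(X,\Sp)$ is monoidal.
\item The right adjoints $f^*$ are lax monoidal, pseudofunctorially in $f$.
\item Each unit map $\one_X\to f^*\one_Y$ becomes a weak equivalence when $\one_Y$ is replaced fibrantly.
\end{itemize}
An \emph{external product} is a lax symmetric monoidal structure on the pseudofunctor, given by Quillen bifunctors $\vartriangle\colon M_X\times M_Y\to M_{X\times Y}$ and a cofibrant unit $\mathbb I\in M_*$.
\end{definition}

By Theorems \ref{thm:local} and \ref{thm:global}, $X\mapsto\SpL_X$ is a fibrewise monoidal presentation with an external product.

Let $x\colon*\to S^1$ and $p\colon S^1\to*$ be the base point and the projection. Pseudofunctoriality gives isomorphisms $p_!x_!\cong\mathrm{id}$ and $\iota\colon\mathrm{id}\cong x^*p^*$.

The $\infty$-category $\Fun(S^1,\Sp)$ consists of spectra with a $\mathbb Z$-action. The counit $e\colon x_!\mathbb S\to\mathbb S_{S^1}$ is the augmentation $\mathbb S[\mathbb Z]\to\mathbb S$, and its cofibre is $C\simeq\Sigma x_!\mathbb S$. So the counit $\varepsilon_C\colon x_!x^*C\to C$ has a section, and $p_!C\simeq\Sigma\mathbb S\neq0$. By the projection formula in $\Fun(S^1,\Sp)$, the map $e\wedge C$ is equivalent to $\varepsilon_C$. Therefore
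\begin{equation}\label{eq:essential}
\text{neither $p_!(\varepsilon_C)$ nor $p_!(e\wedge C)$ is null.}
\end{equation}
The first three obstructions arise because strict identities force one of these maps to be null.

\begin{lemma}\label{lem:degenerate}
In a presentation of parametrised spectra, consider a commutative square
\[
\begin{tikzcd}
W\ar[r,"u"]\ar[d,"v"']&E\ar[d,"\pi"]\\
E\ar[r,"\pi"']&G
\end{tikzcd}
\]
of cofibrant objects of $M_{S^1}$. Suppose that $p_!\pi$ is a weak equivalence followed by a monomorphism. Then the induced map from the homotopy cofibre of $u$ to that of $\pi$ becomes null under the derived functor of $p_!$.
\end{lemma}
\begin{proof}
Write $p_!\pi=mw$, with $m$ a monomorphism and $w$ a weak equivalence. Then $w\circ p_!u=w\circ p_!v$; call this map $t$. The image of the square under $p_!$ is weakly equivalent to the morphism of arrows $(t,m)\colon t\to m$. This morphism factors through an identity arrow, whose cofibre is zero.
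\end{proof}

\begin{theorem}\label{thm:nogo}
Let $M$ be a presentation of parametrised spectra.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The functors $x^*$ and $p^*$ are not both left Quillen.
\end{enumerate}
Suppose moreover that $M$ is fibrewise monoidal.
\begin{enumerate}[label=\emph{(\roman*)},resume]
\item The unit $\one_{S^1}$ is not cofibrant.
\item If $p^*$ is left Quillen, then the projection maps $x_!(A\wedge x^*A')\to x_!A\wedge A'$ are not all isomorphisms.
\item Suppose that $M$ has an external product and that there is a weak equivalence $\mathbb I\to\one_*$. Let $f$ be the inclusion of the boundary of $\Delta^1\times\Delta^1$. Then $f_!$ does not preserve weak equivalences. Hence the global model structure on $\int_XM_X$, if it exists, is not left proper.
\end{enumerate}
\end{theorem}
\begin{proof}
We use throughout that a functor which is both left and right Quillen preserves all weak equivalences.

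(i) Suppose that both functors are left Quillen. Let $P\in M_*$ be a cofibrant model of $\mathbb S$, and let $\pi\colon x_!P\to p^*P$ be adjunct to $\iota$. Then $\pi$ represents $e$. The map $p_!\pi$ is a split monomorphism, because its composite with the counit $p_!p^*P\to P$ is the isomorphism $p_!x_!P\cong P$. Consider the naturality square
\[
\begin{tikzcd}
x_!x^*x_!P\ar[r,"x_!x^*\pi"]\ar[d,"\varepsilon"']&x_!x^*p^*P\ar[d,"\varepsilon"]\\
x_!P\ar[r,"\pi"']&p^*P .
\end{tikzcd}
\]
After identifying the upper right corner with $x_!P$ by means of $\iota$, the right vertical map is $\pi$. All four objects are cofibrant, and the induced map of horizontal cofibres is $\varepsilon_C$. Lemma \ref{lem:degenerate} contradicts \eqref{eq:essential}.

(ii) Let $Q\to\one_*$ be a cofibrant replacement. Put $E=x_!Q$, and let $\pi$ be the composite $E\to x_!\one_*\to\one_{S^1}$, which represents $e$. Then $p_!\pi$ is the weak equivalence $Q\to\one_*$ followed by a map $\one_*\to p_!\one_{S^1}$. By pseudofunctoriality, the latter is split by $p_!\one_{S^1}\to\one_*$.

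Suppose that $\one_{S^1}$ is cofibrant. Lemma \ref{lem:degenerate} then applies with $W=E\wedge E$, $u=E\wedge\pi$ and $v=\pi\wedge E$. The induced map of cofibres is $e\wedge C$, contradicting \eqref{eq:essential}.

(iii) Let $Q$ be as in (ii), and let $\rho\colon x_!Q\to p^*Q$ be adjunct to $\iota$. This is a map of cofibrant objects representing $e$. Consider the square
\[
\begin{tikzcd}
x_!Q\wedge x_!Q\ar[r,"1\wedge\rho"]\ar[d,"\rho\wedge1"']&x_!Q\wedge p^*Q\ar[d,"\rho\wedge1"]\\
p^*Q\wedge x_!Q\ar[r,"1\wedge\rho"']&p^*Q\wedge p^*Q .
\end{tikzcd}
\]
Suppose that the projection maps are isomorphisms. Together with $\iota$, they identify the upper right and lower left corners with $x_!(Q\wedge Q)$. Both maps to the lower right corner then become the map $\pi$ adjunct to
\[
Q\wedge Q\xrightarrow{\ \iota\wedge\iota\ }x^*p^*Q\wedge x^*p^*Q\longrightarrow x^*(p^*Q\wedge p^*Q).
\]
Since $\iota$ is monoidal, $p_!\pi$ is split by $p_!(p^*Q\wedge p^*Q)\to p_!p^*(Q\wedge Q)\to Q\wedge Q$. The induced map of horizontal cofibres is $e\wedge C$. Again Lemma \ref{lem:degenerate} contradicts \eqref{eq:essential}.

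(iv) Let $i_0,i_1\colon*\to\Delta^1$ be the vertices, and put $E_k=(i_k)_!\mathbb I$. The composites $e_k\colon E_k\to(i_k)_!\one_*\to\one_{\Delta^1}$ are weak equivalences, since $(i_k)_!$ is a Quillen equivalence. By the unit axiom,
\[
E_0\xleftarrow{\ 1\wedge e_1\ }E_0\wedge E_1\xrightarrow{\ e_0\wedge1\ }E_1
\]
is a diagram $D$ of weak equivalences between cofibrant objects. It is indexed by the poset $\Lambda=\{0\leftarrow m\to1\}$. The maps $e_k$ define a strict cocone $D\to\one_{\Delta^1}$, and this is a homotopy colimit cocone.

Let $Z$ be the boundary of $\Delta^1\times\Delta^1$, and let $\partial=(\Lambda\times\Lambda)\smallsetminus\{(m,m)\}$. The poset $\partial$ is a cycle made of four copies of $\Lambda$, one for each edge $\sigma\colon\Delta^1\to Z$. The diagrams $\sigma_!D$ agree at each vertex $z$ of $Z$, where they take the value $z_!\mathbb I$. They therefore glue to a diagram $D'\colon\partial\to M_Z$. By pseudofunctoriality, the cocones $\sigma_!D\to\sigma_!\one_{\Delta^1}\to\one_Z$ glue to a cocone $D'\to\one_Z$. In $\Fun(Z,\Sp)$, the constant system $\mathbb S_Z$ is the colimit of the objects $\sigma_!\sigma^*\mathbb S_Z$ over the vertices and edges $\sigma$ of $Z$. Computing the homotopy colimit of $D'$ one edge at a time, we see that $D'\to\one_Z$ is a homotopy colimit cocone.

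Suppose that $f_!$ preserves weak equivalences. Then $f_!D'\to f_!\one_Z$ is a homotopy colimit cocone, and $f_!\one_Z$ represents $\Sigma_+^\infty S^1$ under the equivalence $M_{\Delta^1\times\Delta^1}^\infty\simeq\Sp$. On the other hand,
\[
D\esm E_k\cong(1\times i_k)_!D\qquad\text{and}\qquad E_k\esm D\cong(i_k\times1)_!D ,
\]
compatibly at the four corners. So $f_!D'$ is the restriction of $D\esm D$ to $\partial$.

Since $(m,m)$ is initial and $\partial$ is connected, every strict cocone on this restriction extends to a cocone on $D\esm D$. The identity of $\Sigma_+^\infty S^1$ therefore factors through the homotopy colimit of $D\esm D$. This is a diagram of weak equivalences on a contractible poset, so its homotopy colimit is $E_0\esm E_0\simeq\mathbb S$. But $\Sigma^\infty_+S^1$ is not a retract of $\mathbb S$, since $H_1(S^1)\neq0$. Thus $f_!$ does not preserve weak equivalences.

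Finally, for a map $\varphi\colon A\to A'$ in $M_Z$, the map $f_!\varphi$ is its pushout along the cofibration $(Z,A)\to(\Delta^1\times\Delta^1,f_!A)$ of the global category. So the global model structure is not left proper.
\end{proof}

\begin{remark}
The family $\SpL_X$ over $\sSet$ satisfies the hypotheses of all four parts of Theorem \ref{thm:nogo}. So none of the four properties can be added to the conclusions of Theorems \ref{thm:local} and \ref{thm:global}, by our construction or any other. In particular, the loss of global left properness in passing from \cite{BM} to our model is forced. The distinction between the two units over a point is forced as well: if $\one_*\cong\mathbb I$, then $\one_{S^1}\cong p^*\mathbb I$ would be cofibrant, contradicting (ii).
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge Univ. Press, 1994.
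\bibitem{ABG} M.~Ando, A.~J.~Blumberg and D.~Gepner, Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map, \emph{Geom. Topol.} 22 (2018).
\bibitem{BM} V.~Braunack-Mayer, Combinatorial parametrised spectra, arXiv:1907.08496.
\bibitem{Dug} D.~Dugger, Combinatorial model categories have presentations, \emph{Adv. Math.} 164 (2001).
\bibitem{HNP} Y.~Harpaz, J.~Nuiten and M.~Prasma, The tangent bundle of a model category, arXiv:1802.08031.
\bibitem{HP} Y.~Harpaz and M.~Prasma, The Grothendieck construction for model categories, \emph{Adv. Math.} 281 (2015).
\bibitem{HSS} F.~Hebestreit, S.~Sagave and C.~Schlichtkrull, Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces, \emph{Forum Math. Sigma} 8 (2020).
\bibitem{Ho99} M.~Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.
\bibitem{Ho01} M.~Hovey, Spectra and symmetric spectra in general model categories, \emph{J. Pure Appl. Algebra} 165 (2001).
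\bibitem{Lew} L.~G.~Lewis, Jr., Is there a convenient category of spectra?, \emph{J. Pure Appl. Algebra} 73 (1991).
\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.
\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem{Mal} C.~Malkiewich, A convenient category of parametrized spectra, arXiv:2305.15327.
\bibitem{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Amer. Math. Soc., 2006.
\bibitem{NS} T.~Nikolaus and S.~Sagave, Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories, \emph{Algebr. Geom. Topol.} 17 (2017).
\bibitem{Rob} M.~Robalo, $K$-theory and the bridge from motives to noncommutative motives, \emph{Adv. Math.} 269 (2015).
\bibitem{SaSc} S.~Sagave and C.~Schlichtkrull, Diagram spaces and symmetric spectra, \emph{Adv. Math.} 231 (2012).
\bibitem{SS} H.~Sati and U.~Schreiber, A global model structure for $\mathbb K$-linear $\infty$-local systems, arXiv:2604.05671.
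\end{thebibliography}

\end{document}
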